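\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\ba}{\backslash}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{How sharp is the Lemos--Oxley bound?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B35}

\begin{abstract}
Let $c$ and $c^*$ be the sizes of a largest circuit and a largest cocircuit
of a connected matroid $M$. Lemos and Oxley proved that
$|E(M)|\leq\frac12cc^*$, and recently showed that $AG(3,2)$ is the only
$3$-connected matroid with at least four elements that attains this bound.
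We prove that the constant $\frac12$ can be lowered. If $M$ is simple and
cosimple, then $|E(M)|\leq\frac{12}{25}cc^*+\frac{2}{25}(c+c^*-3)$, and
$|E(M)|<0.497\,cc^*$ unless $M\cong AG(3,2)$. We also determine all connected
matroids for which $|E(M)|=\frac12cc^*$. Each is obtained by substituting
balanced series-parallel networks for the elements of a circuit, a cocircuit,
or $AG(3,2)$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $c$ and $c^*$ denote the sizes of a largest circuit and
a largest cocircuit of a matroid $M$.

In 1991, Thomas asked whether a large connected matroid must have a large
circuit or a large cocircuit. Lov\'asz, Schrijver and Seymour showed that it
must (see \cite{LO01}). The best-possible bound was conjectured by Bonin,
McNulty and Reid \cite{BMR99}. It was proved for graphs by Wu \cite{W97} and
in general by Lemos and Oxley \cite{LO01}.

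\begin{theorem}
\label{lo}
If $M$ is a connected matroid with at least two elements, then
$|E(M)|\leq\frac12cc^*$.
\end{theorem}

Wu \cite{W00} determined the graphs that attain this bound. They are all
series-parallel networks, so their connectivity is as low as it can be. But the
bound is also attained by the binary affine cube $AG(3,2)$, which has eight
elements and $c=c^*=4$. In 2007, Royle \cite{R07} asked whether this is the only
$3$-connected example. Lemos and Oxley \cite{LO26} have recently proved that it
is, apart from matroids with at most three elements.

That theorem improves the bound for the other $3$-connected matroids by at most
one element. It leaves open the possibility that such matroids come arbitrarily
close to the bound, so that $\frac12$ is still the right constant for them. Our
main theorem rules this out. It needs much less than $3$-connectivity.

\begin{theorem}
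\label{main}
Let $M$ be a simple, cosimple, connected matroid with at least two elements.
Then the following hold.
\begin{itemize}
\item[(i)] $|E(M)|\leq\frac{12}{25}cc^*+\frac{2}{25}(c+c^*-3)$.
\item[(ii)] Either $M\cong AG(3,2)$, or $|E(M)|<0.497\,cc^*$.
\end{itemize}
\end{theorem}

We also solve the problem of finding all the matroids that attain equality in
Theorem~\ref{lo}. To describe them we need a definition. A {\em balanced
network} is a matroid with a distinguished element, its {\em root}, that is
built by the following rules. The matroid $U_{1,2}$ is a balanced network of
{\em length} one and {\em width} one. The series connection, along their roots,
of two balanced networks of equal width is a balanced network; it has the same
width and the lengths add. Dually, the parallel connection of two balanced
networks of equal length is a balanced network; it has the same length and the
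widths add. We {\em substitute} a network for an element $x$ of a matroid by
taking the $2$-sum along $x$ and the root.

\begin{theorem}
\label{extremal}
Let $M$ be a connected matroid with at least two elements. Then
$|E(M)|=\frac12cc^*$ if and only if $M$ is obtained from a matroid $M_0$ by
substituting a balanced network for each element, where one of the following
holds.
\begin{itemize}
\item[(i)] $M_0\cong U_{1,t}$ for some $t\geq2$, the networks have equal
lengths, and none has more than half of their total width.
\item[(ii)] $M_0\cong U_{t-1,t}$ for some $t\geq2$, the networks have equal
widths, and none has more than half of their total length.
\item[(iii)] $M_0\cong AG(3,2)$, and the networks have equal lengths and equal
widths.
\end{itemize}
\end{theorem}

In particular, every extremal matroid is binary, and every non-graphic one comes
from $AG(3,2)$.

Both theorems rest on a reduction to a minor. We give each element a length and
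a width, and measure the size of a set by the sum of their products. We then take
a longest circuit $C$ and shrink each component of $M/C$ to one element. This can
be done without losing any size, and the resulting minor has a spanning circuit.

Several of our ingredients come from earlier work. Lengths and widths are used
as in Lehman's width-length inequality \cite{L79}. Lemma~\ref{rooted} is a
weighted form of the bound for circuits and cocircuits through a fixed element,
which, with its extremal matroids, is due to Lemos and Oxley \cite{LO01}. The
idea of contracting a largest circuit goes back to Seymour (see \cite{DOO95}),
and the components of that contraction are central to work on matroids of small
circumference, such as \cite{L23}. The graphic case of Theorem~\ref{extremal}
is Wu's \cite{W00}, and the $3$-connected case is that of \cite{LO26}. Our
proofs do not use either of these cases.

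Section~2 collects preliminaries, and Section~3 describes how the components of
$M/C$ attach to $C$. In Section~4 we prove a weighted form of
Theorem~\ref{lo}. Part (i) of Theorem~\ref{main} is proved in Section~5.
Section~6 finds the extremal weighted matroids, and Section~7 deduces
Theorem~\ref{extremal} and part (ii) of Theorem~\ref{main}. We finish in
Section~8 with examples and conjectures.

\section{Preliminaries}

Our terminology is that of \cite{O11}. For a real-valued function $f$, we write
$f(X)$ for $\sum_{x\in X}f(x)$. A {\em parallel pair} is a $2$-element circuit
and a {\em series pair} is a $2$-element cocircuit. A matroid is {\em
series-parallel} if it is obtained from $U_{1,2}$ by series and parallel
extensions.

Part (i) of the next lemma combines results of Brylawski \cite{B71} and Seymour
\cite{S77}. Part (ii) is well known, and (iii) follows by applying (ii) to
$M\ba(F-e)$, where $F$ is the parallel class of $e$.

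\begin{lemma}
\label{sp}
Let $e$ be an element of a connected matroid $M$ with at least two elements.
\begin{itemize}
\item[(i)] If $M$ is series-parallel, then it has no $U_{2,4}$- or
$M(K_4)$-minor. Otherwise it has such a minor using $e$.
\item[(ii)] If $M$ is series-parallel and $|E(M)|\geq3$, then $M$ has a series
or parallel pair that avoids $e$.
\item[(iii)] If $M$ is series-parallel, has rank at least two, and has no series
pair, then it has a parallel pair that avoids the parallel class of $e$.
\end{itemize}
\end{lemma}

Let $e$ be a non-loop element of a matroid $Q$. The {\em paths} of $(Q,e)$ are
the sets $C-e$ where $C$ is a circuit containing $e$. The {\em cuts} are the
sets $D-e$ where $D$ is a cocircuit containing $e$. It is standard that the cuts
are the minimal sets that meet every path. We call $(Q,e)$ a {\em rooted
matroid} if $Q$ is connected and has at least two elements.

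\begin{lemma}
\label{glue}
Let $e$ be a non-loop element of $Q$, and let $B_1,\ldots,B_t$ be the components
of $Q/e$ that contain a path of $(Q,e)$. Then each $(Q|(B_h\cup e),e)$ is a
rooted matroid. If one cut is chosen from each, then their union is a cut of
$(Q,e)$.
\end{lemma}

\begin{proof}
In $Q|(B_h\cup e)$, the element $e$ is neither a loop nor a coloop, and
contracting it leaves a connected matroid. Hence $Q|(B_h\cup e)$ is connected.
Every path is a circuit of $Q/e$, so it lies in some $B_h$. The chosen union is
therefore a minimal set meeting every path.
\end{proof}

\section{Bridges and Ears}

In this section $C$ is a circuit of a connected matroid $M$. A {\em bridge} is a
component of $M/C$. An {\em ear} is a circuit of $M/C$ that is independent in
$M$. Every other circuit of $M/C$ is a circuit of $M$.

Every bridge $B$ contains an ear. To see this, take a circuit $Z$ of $M$ that
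meets both $B$ and $C$. Then $Z-C$ is independent in $M$ and is a union of
circuits of $M/C$, one of which lies in $B$. It follows that a one-element
bridge is a loop of $M/C$.

\begin{lemma}
\label{classes}
For each ear $A$, there is a partition of $C$ into at least two nonempty classes
such that the circuits of $M|(C\cup A)$ other than $C$ are the sets
$A\cup(C-S)$, where $S$ is a class.
\end{lemma}

\begin{proof}
The matroid $M|(C\cup A)$ has corank two and no coloops, so its circuits are the
complements of its series classes. One series class is $A$, and the others
partition $C$. There are at least two others as $A$ is not a circuit of $M$.
\end{proof}

We call these the {\em classes of $A$}. An ear {\em separates} two elements of
$C$ if they lie in different classes. A bridge {\em separates} them if one of
its ears does. For distinct $i$ and $j$ in $C$ and a bridge $B$, let
\[
M_{ij}=M/(C-\{i,j\})\qquad\text{and}\qquad B_{ij}=M_{ij}|(B\cup i).
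\]
Observe that $B_{ij}/i=(M/C)|B$. We always take $i$ as the root of $B_{ij}$.

\begin{lemma}
\label{pairs}
Let $i$ and $j$ be distinct elements of $C$, and let $B$ be a bridge.
\begin{itemize}
\item[(i)] The paths of $B_{ij}$ are the ears in $B$ that separate $i$ and $j$.
Every other ear in $B$ is a circuit of $B_{ij}$.
\item[(ii)] If $B$ separates $i$ and $j$, then $B_{ij}$ is connected. If a cut of
$B_{ij}$ is chosen for each such bridge, then the union of these cuts and
$\{i,j\}$ is a cocircuit of $M$.
\item[(iii)] The cocircuits of $B_{ij}$ that avoid $i$ are the cocircuits of $M$
that are contained in $B$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{classes}, an ear $A$ is independent in $M_{ij}$ if and only if it
separates $i$ and $j$. As $A$ is a circuit of $M_{ij}/i$, it is a path if it is
independent in $M_{ij}$, and a circuit otherwise. Conversely, a path of $B_{ij}$
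is a circuit of $M/C$ that is independent in $M$. This proves (i). The components
of $M_{ij}/i$ are $\{j\}$ and the bridges, so (ii) follows from
Lemma~\ref{glue}. Part (iii) holds because $B_{ij}/i$ is a component of $M/C$.
\end{proof}

\begin{lemma}
\label{swap}
Let $\{f,g\}$ be an ear in a bridge $B$. If $Z\cup f$ is a circuit of $M/C$ with
at least three elements, where $f\notin Z$, then $Z\cup f$ or $Z\cup g$ is an
ear. Hence, if a largest ear in a bridge has two elements, then that bridge has
rank one in $M/C$ and is a cocircuit of $M$.
\end{lemma}

\begin{proof}
Both sets are circuits of $M/C$. If neither is an ear, then
$f,g\in\cl_M(Z)$. But $Z$ is independent in $M/C$, so $\cl_M(Z)$ is skew to $C$.
Thus $\{f,g\}$ has the same rank in $M$ and in $M/C$, a contradiction. For the
last assertion, note that if $B$ has rank at least two in $M/C$, then $f$ lies in
a circuit of $M/C$ with at least three elements.
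\end{proof}

Choose an ear $A_B$ in each bridge $B$. In the restriction of $M$ to the union of
$C$ and these ears, the elements of each $A_B$ are in series. Contract all but
one element $x_B$ of each $A_B$. We call the resulting minor $M'$ a {\em
skeleton} of $M$. It is connected and has $C$ as a spanning circuit. The ear
$\{x_B\}$ of $M'$ has the same classes as $A_B$. A circuit of $M'$ becomes a
circuit of $M$ when each $x_B$ in it is replaced by $A_B$.

When $C$ is spanning, every element outside $C$ is an ear. In that case we also
give each $i\in C$ the two classes $\{i\}$ and $C-i$. By
Lemma~\ref{pairs}(ii), the elements that separate a given pair then form a
cocircuit.

\section{Lengths and Widths}

We now give each element $x$ a {\em length} $l(x)>0$ and a {\em width}
$w(x)\geq0$. The {\em mass} of a set $X$ is $m(X)=\sum_{x\in X}l(x)w(x)$.

\begin{lemma}
\label{rooted}
Let $(M,e)$ be a rooted matroid. Let $L$ be the greatest length of a path and $W$
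the greatest width of a cut. Then $m(E(M)-e)\leq LW$. If equality holds and all
widths are positive, then every path has length $L$, every cut has width $W$, and
$M$ is series-parallel.
\end{lemma}

\begin{proof}
We use induction on $|E(M)|$. Let $P$ be a longest path and let $C=P\cup e$. For
a bridge $B$, let $S_B$ be the set of elements of $P$ that $B$ separates from
$e$. If $A$ is an ear in $B$ and $S$ is a class of $A$ that avoids $e$, then
$A\cup(P-S)$ is a path. Hence
\begin{equation}
\label{arc}
l(A)\leq l(S)\leq l(S_B).
\end{equation}
By induction, for each $i\in S_B$, the rooted matroid $B_{ei}$ has a cut of width
at least $m(B)/l(S_B)$. By Lemma~\ref{pairs}(ii), for each $i\in P$,
\[
W\geq w(i)+\sum_{B\,:\,i\in S_B}m(B)/l(S_B).
\]
Multiplying by $l(i)$ and summing over $P$ gives the inequality.

Assume that equality holds and that all widths are positive. Let $A$ be a path
and $Y$ a cut. For small $\eps>0$, reduce each length in $Y$ and each width in
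$A$ by $\eps$. As every path meets every cut, the inequality gives
\[
LW-\eps w(Y)-\eps l(A)+\eps^2|A\cap Y|\leq(L-\eps)(W-\eps).
\]
Therefore $l(A)=L$, $w(Y)=W$, and $|A\cap Y|=1$. In each of $U_{2,4}$ and
$M(K_4)$, every element lies in a set of size at least three that is both a
circuit and a cocircuit. So $M$ has neither as a minor using $e$, and
Lemma~\ref{sp}(i) applies.
\end{proof}

The next lemma deals with skeletons. The extra members of $I$ will be needed in
Section~5.

\begin{lemma}
\label{spanning}
Let $Q$ be a connected matroid with a spanning circuit $C$. Assume that every
circuit has length at most $a$ and every element has length at most $a/2$. Let
$I$ be a finite set containing $E(Q)$. Let each member of $I-E(Q)$ have a width,
the length $\min_{i\in C}l(i)$, and a partition of $C$ into at least two nonempty
classes. If, for every two elements of $C$, the members of $I$ that separate
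them have total width at most $b$, then $m(I)\leq ab/2$.
\end{lemma}

\begin{proof}
Let $J$ be the set of members of $I$ of positive width. We prove the following
statement by induction on $|R|+|J|$. If $R\subseteq C$ and $|R|\geq2$, if each
member of $J$ separates some two elements of $R$, and if the hypothesis on $b$
holds for pairs in $R$, then $m(I)\leq ab/2$.

If $|R|=2$, then $w(I)\leq b$ and the statement follows. Assume that $|R|\geq3$.
By induction, we may assume that no element can be dropped from $R$. Thus, for
each $i\in R$, some $x_i\in J$ has $R-i$ in one class and $i$ in another. The
$x_i$ are distinct. Let $y_i=x_i$ if $x_i\in E(Q)$, and let $y_i=i$ otherwise. In
$Q/(C-R)$, the set $R$ is a circuit and $y_i$ is equal or parallel to $i$. Hence
the $y_i$ lie in a common circuit of $Q$, and
\[
\sum_{i\in R}l(x_i)\leq\sum_{i\in R}l(y_i)\leq a.
\]
Let $t=\min_{i\in R}w(x_i)$, and reduce each $w(x_i)$ by $t$. This makes $J$
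smaller and reduces the mass by at most $ta$. Distinct $i$ and $j$ in $R$ are
separated by both $x_i$ and $x_j$, so we may replace $b$ by $b-2t$. By induction,
the original mass is at most $a(b-2t)/2+ta=ab/2$.
\end{proof}

A {\em weighted matroid} is a connected matroid with at least two elements
together with positive lengths and widths. It is {\em admissible} if every
circuit has length at most $2$, every cocircuit has width at most $2$, and every
element has length at most $1$.

\begin{lemma}
\label{reduce}
Let $M$ be admissible. Let $M'$ be the skeleton given by a longest circuit $C$
and a longest ear $A_B$ in each bridge $B$. Keep the lengths and widths on $C$,
and put
\[
l(x_B)=l(A_B)\qquad\text{and}\qquad w(x_B)=m(B)/l(A_B).
\]
Then $M'$ is admissible and has the same mass as $M$.
\end{lemma}

\begin{proof}
Clearly the mass is unchanged, and the circuits of $M'$ have length at most $2$.
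As $C$ is longest, Lemma~\ref{classes} shows that
\begin{equation}
\label{half}
l(A)\leq l(S)\quad\text{for every class $S$ of every ear $A$.}
\end{equation}
There are at least two classes, so $l(x_B)\leq1$.

Let $D$ be a cocircuit of $M'$. As $C$ spans $M'$, there is an element $e$ in
$C\cap D$. Obtain $Q$ from $M$ by contracting $C-D$ and each $A_B$ with
$x_B\notin D$. Since $M'/(E(M')-D)\cong U_{1,|D|}$, the set $C\cap D$ is
contained in a parallel class of $Q$. Moreover, if $x_B\in D$, then $A_B$ is a
path of $(Q,e)$, and $(M/C)|B$ is a component of $Q/e$. Each path of $(Q,e)$ in
such a bridge $B$ is a circuit of $M/C$ that is independent in $M$. It is
therefore an ear, and has length at most $l(A_B)$. By Lemma~\ref{rooted},
$(Q|(B\cup e),e)$ has a cut of width at least $w(x_B)$. By Lemma~\ref{glue},
some cocircuit of $Q$ contains these cuts and $C\cap D$. It is also a cocircuit
of $M$, so $w(D)\leq2$.
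\end{proof}

Combining the last two lemmas and rescaling, we get the following. With unit
lengths and widths it is Theorem~\ref{lo}.

\begin{corollary}
\label{weighted}
Let $M$ be a weighted matroid in which every circuit has length at most $a$,
every element has length at most $a/2$, and every cocircuit has width at most
$b$. Then $m(E(M))\leq ab/2$.
\end{corollary}

\section{Lowering the Constant}

In this section all elements of $M$ have length one. We first strengthen
Lemma~\ref{rooted}. The difficulty is that the contractions in its proof create
parallel pairs. Each new pair is an ear, however, so it is a path for some
choices of $i$, and then every cut meets it. This pays for the damage.

For a rooted matroid $(M,e)$ and $X\subseteq E(M)-e$, let $W_X(M)$ be the
greatest value of $|X\cap Y|$ over all cuts $Y$.

\begin{lemma}
\label{gain}
Let $(M,e)$ be a rooted matroid whose largest path has $L$ elements. Let
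$N=E(M)-e$ and $\rho=r(M/e)$, and let $\sigma$ be the greatest number of disjoint
series pairs contained in $N$. If $G\subseteq X\subseteq N$ and $G\cup e$
contains no parallel pair, then
\[
L\,W_X(M)\geq|X|+\tfrac19\bigl(3|G|-|N|-3\rho-\sigma\bigr).
\]
\end{lemma}

\begin{proof}
We use induction on $|N|$. If $L=1$, then $M$ has rank one, so $G=\emptyset$ and
$W_X(M)=|X|$. Thus we may assume that $L\geq2$. Define $P$, $C$ and the sets
$S_B$ as in the proof of Lemma~\ref{rooted}. Summing over $i\in P$ and using
Lemma~\ref{pairs}(ii), we have
\begin{equation}
\label{sum}
L\,W_X(M)\geq|X\cap P|+\sum_B\sum_{i\in S_B}W_{X\cap B}(B_{ei}).
\end{equation}
For a bridge $B$ with $|B|\geq2$, let $\rho_B=r_{M/C}(B)$, let $\sigma_B$ be the
greatest number of disjoint series pairs of $M$ in $B$, and let
\[
\Phi_B=|X\cap B|+\tfrac19\bigl(3|G\cap B|-|B|-3\rho_B-\sigma_B\bigr).
\]
By Lemma~\ref{pairs}(iii), $\rho_B$ and $\sigma_B$ are the values of $\rho$ and
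$\sigma$ for each $B_{ei}$ with $i\in S_B$.

\begin{sublemma}
\label{gain-1}
If $|B|\geq2$, then $\sum_{i\in S_B}W_{X\cap B}(B_{ei})\geq\Phi_B$.
\end{sublemma}

\begin{proof}
Let $s=|S_B|$. The bridge $B$ contains no loop of $M/C$. So, by (\ref{arc}),
$s\geq2$, and the paths of each $B_{ei}$ have at most $s$ elements. Each parallel
pair of $M/C$ in $G\cap B$ is an ear. By (\ref{arc}), it separates $e$ from at
least two elements of $S_B$.

Suppose that $s=2$. Then each such pair is a path of $B_{ei}$ for both $i$ in
$S_B$, so $(G\cap B)\cup e$ contains no parallel pair of $B_{ei}$. By induction,
$2W_{X\cap B}(B_{ei})\geq\Phi_B$, and the claim follows.

Now suppose that $s\geq3$. Take a maximal collection $A_1,\ldots,A_q$ of disjoint
parallel pairs of $M/C$ in $G\cap B$. Obtain $G'$ from $G\cap B$ by removing
them. Then $G'\cup e$ contains no parallel pair of any $B_{ei}$. Say that $q_i$
of the $A_h$ are paths of $B_{ei}$, and obtain $X_i$ from $X\cap B$ by removing
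these. Every cut meets each of these paths, so
$W_{X\cap B}(B_{ei})\geq q_i+W_{X_i}(B_{ei})$. Applying induction to $G'$ and
$X_i$ gives
\[
s\,W_{X\cap B}(B_{ei})\geq sq_i+\Phi_B-2q_i-\tfrac23q.
\]
Now average over $S_B$. As $\sum_iq_i\geq2q$ and $(s-2)/s\geq\frac13$, the claim
follows.
\end{proof}

Let $F$ be the union of the one-element bridges. Let $H$ be the set of elements
of $G\cap F$ that are not parallel to an element of $P$. If $f\in H$, then
$|S_{\{f\}}|\geq2$. Hence $P$ and $F$ contribute at least
$|X\cap(P\cup F)|+|H|$ to the right side of (\ref{sum}). As $G$ contains no
parallel pair, $|G\cap(P\cup F)|\leq L+|H|$. Also $\rho=L-1+\sum\rho_B$. Let
$\sigma_0=\sigma-\sum\sigma_B$, so that $\sigma_0\geq0$. By \ref{gain-1}, it
suffices to show that
\[
|H|\geq\tfrac19\bigl(3(L+|H|)-L-|F|-3(L-1)-\sigma_0\bigr).
\]
This holds if $L+|F|+\sigma_0\geq3$, so we may assume that $L=2$ and
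$F=\emptyset$. Then every ear has at least two elements and, by (\ref{arc}), has
$P$ as a class. By Lemma~\ref{pairs}(ii), $P$ is a series pair. Hence
$\sigma_0\geq1$, as required.
\end{proof}

We shall apply Lemma~\ref{gain} to the duals of the matroids $B_{ij}$. This works
because contracting $C$ creates no series pairs.

\begin{theorem}
\label{one-sided}
Let $M$ be a simple, cosimple, connected matroid with $n\geq2$ elements. Then
\[
6cc^*\geq14n-2c-3r^*(M)+3.
\]
\end{theorem}

\begin{proof}
Let $M'$ be the skeleton given by a largest circuit $C$ and a largest ear $A_B$
in each bridge $B$. Give $x_B$ length $|A_B|$; by (\ref{half}), this is at most
$c/2$. Give each element of $C$ width one. We apply Lemma~\ref{spanning} to $M'$
with $a=c$ and $b=c^*$.

Fix a bridge $B$. Let $\ell=|A_B|$ and $\nu_B=|B|-r_{M/C}(B)$. Let $W_{ij}$ be
the size of a largest cut of $B_{ij}$ when $B$ separates $i$ and $j$, and let
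$W_{ij}=0$ otherwise.

\begin{sublemma}
\label{one-1}
We can assign to $B$ a set of members of $I$, consisting of $x_B$ and possibly
some members outside $E(M')$, with widths such that
\begin{itemize}
\item[(a)] their mass is at least $|B|+\frac1{12}(2|B|-3\nu_B)$; and
\item[(b)] those that separate $i$ and $j$ have total width at most $W_{ij}$, for
all distinct $i$ and $j$ in $C$.
\end{itemize}
\end{sublemma}

\begin{proof}
Suppose that $\ell\leq2$. Use only $x_B$, with width $|B|/\ell$. Then (b) follows
from Lemma~\ref{rooted}. If $\ell=1$, then $|B|=\nu_B=1$. If $\ell=2$, then, by
Lemma~\ref{swap}, $\nu_B=|B|-1$ and $B$ is a cocircuit, so $|B|\geq3$. In both
cases $2|B|-3\nu_B\leq0$, and (a) holds.

Suppose that $\ell\geq3$. Let $A_1,\ldots,A_q$ be a largest collection of disjoint
parallel pairs of $M/C$ in $B$. These are ears as $M$ is simple. Put
$\Delta=2|B|-3\nu_B-q$. Assume that $B$ separates $i$ and $j$, and say that
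$q_{ij}$ of the $A_h$ do so.

By Lemma~\ref{pairs}(iii), $B$ contains no series pair of $B_{ij}$. So at most one
element of $B$ is in series with $i$. Apply Lemma~\ref{gain} to $(B_{ij}^*,i)$,
with $X=B$ and with $G$ obtained from $B$ by removing any such element. Here
$\rho=\nu_B-1$ and $\sigma\leq q$. Duality interchanges paths and cuts, so
\[
W_{ij}\geq\frac1\ell\Bigl(|B|+\frac\Delta9\Bigr).
\]
On the other hand, every cut of $B_{ij}$ meets each of the $q_{ij}$ pairs. Apply
Lemma~\ref{rooted} with width zero on these pairs and width one elsewhere. This
gives
\[
W_{ij}\geq q_{ij}+\frac{|B|-2q_{ij}}{\ell}\geq\frac{|B|}{\ell}+\frac{q_{ij}}3.
\]
Three quarters of the first inequality plus one quarter of the second is
\[
W_{ij}\geq\frac1\ell\Bigl(|B|+\frac\Delta{12}\Bigr)+\frac{q_{ij}}{12}.
\]
Give $x_B$ the width $(|B|+\Delta/12)/\ell$, which is positive. For each $h$, add
to $I$ a member of length one and width $\frac1{12}$ with the same classes as
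$A_h$. Then (a) and (b) hold.
\end{proof}

By \ref{one-1}(b) and Lemma~\ref{pairs}(ii), the hypotheses of
Lemma~\ref{spanning} hold. We have $\sum|B|=n-c$ and
$\sum\nu_B=r^*(M/C)=r^*(M)-1$. Hence
\[
\tfrac12cc^*\geq n+\tfrac1{12}\bigl(2(n-c)-3(r^*(M)-1)\bigr).\qedhere
\]
\end{proof}

Adding this inequality to its dual gives part (i) of Theorem~\ref{main}.

\begin{corollary}
\label{part-i}
If $M$ is a simple, cosimple, connected matroid with $n\geq2$ elements, then
$25n\leq12cc^*+2c+2c^*-6$.
\end{corollary}

\section{Tight Weighted Matroids}

An admissible weighted matroid is {\em tight} if its mass is $2$. We {\em split}
an element $x$ by replacing it either by a parallel pair whose members have
length $l(x)$ and total width $w(x)$, or by a series pair whose members have
width $w(x)$ and total length $l(x)$. A {\em refinement} is the result of a
sequence of splits. The {\em dual} of a weighted matroid $M$ is $M^*$ with
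lengths and widths interchanged.

\begin{lemma}
\label{merge}
Let $M$ be tight with at least three elements. Assume that $\{f,g\}$ is a
parallel pair, or is a series pair of length at most $1$. Then $M$ is obtained
from a tight weighted matroid by a split.
\end{lemma}

\begin{proof}
In the first case, say that $l(f)\geq l(g)$. Delete $g$ and add its width to that
of $f$. The result is admissible, and its mass is $2+(l(f)-l(g))w(g)$. By
Corollary~\ref{weighted}, $l(f)=l(g)$. In the second case, say that
$w(f)\geq w(g)$. Contract $g$, add its length to that of $f$, and argue in the
same way.
\end{proof}

\begin{lemma}
\label{small}
Let $M$ be tight and not series-parallel. Then $l(x)<1$ and $w(x)<1$ for every
element $x$. In particular, the dual of $M$ is tight.
\end{lemma}

\begin{proof}
Applying Lemma~\ref{rooted} to $(M,x)$ gives
\[
2<l(x)w(x)+(2-l(x))(2-w(x))=2+2(1-l(x))(1-w(x)).
\]
As $l(x)\leq1$, the lemma follows.
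\end{proof}

\begin{theorem}
\label{cube}
Let $M$ be tight and not series-parallel. Then $M$ is a refinement of $AG(3,2)$
with all lengths and widths equal to $\frac12$.
\end{theorem}

\begin{proof}
We use induction on $|E(M)|$. By Lemma~\ref{small}, we are free to replace $M$ by
its dual. By Lemma~\ref{merge}, we may therefore assume that $M$ is simple and
cosimple. A longest circuit has length $2$, as otherwise we could scale the
lengths up and contradict Corollary~\ref{weighted}. Dually, a widest cocircuit
has width $2$.

\begin{sublemma}
\label{cube-1}
Some longest circuit is not spanning in $M$, or some widest cocircuit is not
spanning in $M^*$.
\end{sublemma}

\begin{proof}
Assume otherwise. Let $C$ be a longest circuit and $D$ a widest cocircuit. Every
cocircuit meets $C$, and every circuit meets $D$, in at least two elements. For
small $\eps>0$, reduce each width in $C$ and each length in $D$ by $\eps$. By
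Lemma~\ref{small} and Corollary~\ref{weighted},
\[
2-4\eps+\eps^2|C\cap D|\leq\tfrac12(2-2\eps)^2,
\]
so $|C\cap D|\leq2$. As $|C|+|D|=|E(M)|+2$, we have $C\cup D=E(M)$. This holds for
all such $C$ and $D$. So, up to duality, some element $x$ is in every longest
circuit. Now reduce only $l(x)$ by $\eps$. Corollary~\ref{weighted} gives
$2-\eps w(x)\leq2-\eps$, which contradicts Lemma~\ref{small}.
\end{proof}

By duality, we may fix a longest circuit $C$ that is not spanning. Choose a
longest ear $A_B$ in each bridge $B$, and let $M'$ be the weighted skeleton of
Lemma~\ref{reduce}. Two ears with two classes each {\em cross} if each class of
one meets each class of the other.

\begin{sublemma}
\label{cube-2}
Each $A_B$ has exactly two classes, and no two of these ears cross.
\end{sublemma}

\begin{proof}
The skeleton $M'$ is tight, has a spanning circuit, and has fewer elements than
$M$. If a series or parallel extension of a matroid of rank at least two has a
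spanning circuit, then so does that matroid. As $AG(3,2)$ has no spanning
circuit, it follows by induction that $M'$ is series-parallel.

If $A_B$ has three or more classes, keep one element from each of three classes
and contract the rest of $C$. With $x_B$, this gives a $U_{2,4}$-minor of $M'$.
If two of the ears cross, keep one element from each of the four intersections
and contract the rest of $C$. This gives an $M(K_4)$-minor. Both contradict
Lemma~\ref{sp}(i).
\end{proof}

Fix $z\in C$. Let $S_B$ now denote the shorter class of $A_B$; if the classes have
equal length, take the one that avoids $z$. Then $l(A_B)\leq l(S_B)\leq1$. No two
of the sets $S_B$ have union $C$. So, by \ref{cube-2}, any two are nested or
disjoint.

\begin{sublemma}
\label{cube-3}
We have $l(A_B)=l(S_B)$ for every bridge $B$. Moreover, $C$ has a partition $\cP$
into sets of length at most $1$, with each $S_B$ contained in a part, such that
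the following hold whenever $i$ and $j$ lie in different parts.
\begin{itemize}
\item[(a)] The cocircuit of $M'$ formed by the elements that separate $i$ and $j$
has width $2$.
\item[(b)] If a bridge $B$ separates $i$ and $j$, then so does $A_B$. In this
case $B_{ij}$ is series-parallel, all its paths have length $l(A_B)$, and all its
cuts have width $w(x_B)$.
\end{itemize}
\end{sublemma}

\begin{proof}
Let $\cP_0$ be the partition of $C$ into the maximal sets $S_B$ and the remaining
single elements. For $i\in C$, let $d(i)=w(i)+\sum_{B:\,i\in S_B}w(x_B)$. If $i$
and $j$ lie in different parts of $\cP_0$, then the cocircuit in (a) has width
$d(i)+d(j)$, and this is at most $2$. Also
\begin{equation}
\label{lam}
2=m(E(M'))\leq\sum_{i\in C}l(i)d(i),
\end{equation}
with equality only if $l(A_B)=l(S_B)$ for all $B$.

Let $d_0$ be the greatest value of $d$, attained in the part $T$. If $d_0\leq1$,
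then equality holds in (\ref{lam}) and $d(i)=1$ for all $i$. In this case take
$\cP=\cP_0$. If $d_0>1$, then the right side of (\ref{lam}) is at most
\[
l(T)d_0+(2-l(T))(2-d_0)=2-2(1-l(T))(d_0-1)\leq2.
\]
Hence equality holds in (\ref{lam}) and $l(T)=1$. Moreover, $d$ equals $d_0$ on
$T$ and $2-d_0$ on $C-T$. In this case take $\cP=\{T,C-T\}$. Either way, (a)
holds.

By Lemma~\ref{rooted}, if $B$ separates $i$ and $j$, then $B_{ij}$ has a cut of
width at least $w(x_B)$. These cuts, together with $i$ and $j$, form a cocircuit
of $M$, whose width is at most $2$. Comparing this with (a), we see that $A_B$
separates $i$ and $j$ whenever $B$ does, and that a widest cut of $B_{ij}$ then
has width exactly $w(x_B)$. So equality holds in Lemma~\ref{rooted} for $B_{ij}$,
and (b) follows.
\end{proof}

The partition $\cP$ has at least two parts, so every ear separates some two
elements in different parts. By \ref{cube-3}(b), all ears in a bridge have the
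same length. Thus \ref{cube-2} and \ref{cube-3} hold for {\em every} choice of
the ears $A_B$. Call a bridge {\em plain} if all its ears have the same classes.

\begin{sublemma}
\label{cube-4}
If $B$ is not plain, then all its ears, and all their classes, have length $1$.
\end{sublemma}

\begin{proof}
Assume that $l(S_B)<1$. Then $C-S_B$ meets at least two parts of $\cP$. By
\ref{cube-3}(b), $B$ does not separate two elements of $C-S_B$ from different
parts. Hence each ear $A$ in $B$ has $C-S_B$ inside one class. Its other class is
contained in $S_B$ and, by (\ref{half}), has length at least $l(A)=l(S_B)$. So
that class is $S_B$, and $B$ is plain.
\end{proof}

Observe that if the classes of two ears all have length $1$, then either the ears
have the same classes or they cross.

\begin{sublemma}
\label{cube-5}
No bridge is plain.
\end{sublemma}

\begin{proof}
Assume otherwise, and choose a plain bridge $B$ with $S_B$ minimal. No plain
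bridge separates two elements of $S_B$, since the sets $S_{B'}$ are nested or
disjoint. Let $B'$ be a bridge that is not plain. None of its ears crosses $A_B$.
So $l(S_B)<1$ by the observation above, and $S_B$ is contained in a class of each
ear in $B'$. We deduce that no bridge separates two elements of $S_B$. By
Lemma~\ref{pairs}(ii), two such elements would form a series pair. Hence
$S_B=\{i\}$ for some $i$.

If $|B|=1$, then $B\cup i$ is a parallel pair of $M$. Thus $|B|\geq2$. Choose $j$
in a part of $\cP$ that avoids $i$. Then $B_{ij}$ is series-parallel, so, by
Lemma~\ref{sp}(ii), it has a series or parallel pair in $B$. A series pair would
be a series pair of $M$. A parallel pair would be a circuit of $M/C$ that is not
a path of $B_{ij}$. Since every ear in $B$ separates $i$ and $j$, it would be a
circuit of $M$. Both are impossible.
\end{proof}

Two bridges that are not plain contain crossing ears. Hence there is just one
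bridge, $B=E(M)-C$. Let $\omega=m(B)$, and let $i$ and $j$ be any two elements of
$C$. As $M$ is cosimple, some ear separates $i$ and $j$. Choose it as $A_B$. Then
$S_B$ has length $1$, so it is a part of $\cP$, and \ref{cube-3} applies to $i$
and $j$. We conclude that
\begin{equation}
\label{all}
\begin{gathered}
\text{$B_{ij}$ is series-parallel, its paths have length $1$,}\\
\text{its cuts have width $\omega$, and $w(i)+w(j)+\omega=2$.}
\end{gathered}
\end{equation}

\begin{sublemma}
\label{cube-6}
$M/C$ has rank one, and every element of $B$ has length $\frac12$.
\end{sublemma}

\begin{proof}
By (\ref{all}), $M/C$ is series-parallel. It has no series pair, so it has a
parallel pair. Let $\{f,g\}$ be any such pair. It is an ear, so
$l(f)+l(g)=1$. As $|C|\geq3$, one of its classes contains two elements $i$ and
$j$. Then $f$ and $g$ are parallel in $B_{ij}$, all of whose paths have the same
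length. Hence $l(f)=l(g)=\frac12$.

Assume that $r(M/C)\geq2$. By Lemma~\ref{sp}(iii), some element $f'$ of length
$\frac12$ is not parallel to $f$ in $M/C$. Let $Z\cup f$ be a circuit of $M/C$
that contains $f$ and $f'$, where $f\notin Z$. Then $|Z|\geq2$, so both
$Z\cup f$ and $Z\cup g$ have length greater than $1$. By Lemma~\ref{swap}, one of
them is an ear. This contradicts \ref{cube-4}.
\end{proof}

Thus the ears are the $2$-element subsets of $B$. Each $B_{ij}$ is a
series-parallel matroid of rank two. Its parallel classes are $\{i\}$ and two
others, which are its cuts. These two form a partition $\Pi_{ij}$ of $B$ into
sets of width $\omega$. An ear separates $i$ and $j$ if and only if it meets both
parts of $\Pi_{ij}$.

\begin{sublemma}
\label{cube-7}
$B$ is a $4$-element circuit of $M$ whose elements have width $\omega/2$, and
$|C|=4$.
\end{sublemma}

\begin{proof}
Take distinct $i$, $j$ and $k$ in $C$. Call the intersection of a part of
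$\Pi_{ij}$ with a part of $\Pi_{ik}$ a {\em cell}. An ear separates $j$ and $k$ if
and only if it separates $i$ from exactly one of them. Hence the three ways of
pairing the four cells give $\Pi_{ij}$, $\Pi_{ik}$ and $\Pi_{jk}$. So each cell
has width $\omega/2$, and is nonempty.

Choose $f_1,\ldots,f_4$, one from each cell. Let $Q=M/(C-\{i,j,k\})$, which has
rank three. By symmetry, say that $f_1$ and $f_2$ lie in the same part of
$\Pi_{ij}$. They are then parallel in $Q/k$ and independent in $Q/j$. So they
span a line of $Q$ through $k$. This line avoids $f_3$ and $f_4$, as these are
not parallel to $f_1$ in $Q/k$. It follows that $\{f_1,\ldots,f_4\}$ is a circuit
of $Q$. It is contained in a circuit of $M$ and already has length $2$, so it is
a circuit of $M$.

Assume that the cell of $f_1$ has another element $f_1'$. Then both $f_1$ and
$f_1'$ lie in $\cl_M(\{f_2,f_3,f_4\})$, which is skew to $C-\{i,j,k\}$. The ear
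$\{f_1,f_1'\}$ has $i$, $j$ and $k$ in one class. So it is dependent in $Q$, and
hence in $M$, a contradiction. Thus each cell has one element.

For fixed $i$, the partitions $\Pi_{ij}$ are distinct partitions of $B$ into two
pairs, so $|C|\leq4$. The classes of an ear have length $1$. By
Lemma~\ref{small}, each has at least two elements. Hence $|C|=4$.
\end{proof}

We now have fourteen $4$-element circuits: $C$, $B$, and the twelve unions of an
ear with one of its classes. Every $3$-element set lies in one of these. For a
set $\{i,j,f\}$ with $i,j\in C$ and $f\in B$, use the part of $\Pi_{ij}$ that
contains $f$; the other cases are clear. By counting, these circuits form a
Steiner system $S(3,4,8)$. This system is unique, and its blocks are the planes
of $AG(3,2)$. A flat of $M$ that properly contains a block is closed under
completing triples to blocks, so it is $E(M)$. As $r(M)=4$, the blocks are the
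hyperplanes of $M$, and $M\cong AG(3,2)$.

Every pair in $C$ is a class of an ear, so all lengths are $\frac12$. Both $B$ and
$C$ are cocircuits. Their widths are $2\omega$ and, by (\ref{all}),
$2(2-\omega)$. Hence $\omega=1$, and all widths are $\frac12$.
\end{proof}

The series-parallel case is much easier.

\begin{proposition}
\label{sp-tight}
Let $M$ be tight and series-parallel. Then $M$ is a refinement of a tight copy of
$U_{1,2}$ with both lengths equal to $1$, or of a tight copy of $U_{2,3}$ with all
widths equal to $1$.
\end{proposition}

\begin{proof}
If $M\cong U_{1,2}$, then its total width is at most $2$, so both lengths are $1$.
By Lemma~\ref{merge} and induction, we may therefore assume that $M$ is simple
and that every series pair has length greater than $1$. No circuit then contains
two disjoint series pairs. By the dual of Lemma~\ref{sp}(iii), $M$ is a circuit,
and so it is a triangle. Each of its elements has length less than $1$. If some
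element $x$ has width $d>1$, then the mass is at most
$l(x)d+(2-l(x))(2-d)<2$. Hence all widths are at most $1$. As $M$ is tight, they
all equal $1$.
\end{proof}

\section{Proofs of the Main Theorems}

Let $M$ be a connected matroid with at least two elements. Give every element
length $2/c$ and width $2/c^*$. Then $M$ is admissible, and it is tight if and
only if $|E(M)|=\frac12cc^*$.

\begin{proof}[Proof of Theorem~\ref{extremal}]
Consider a balanced network of length $L$ and width $W$. An easy induction shows
that it has $LW$ elements other than the root, that its paths have $L$ elements,
and that its cuts have $W$ elements. Moreover, circuits that avoid the root have
at most $2L$ elements, and cocircuits that avoid the root have at most $2W$
elements. In (i), let $L$ be the common length and $W$ the total width. Then
$c=2L$, $c^*=W$ and $|E(M)|=LW$. Case (ii) is dual. In (iii), $c=4L$, $c^*=4W$ and
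$|E(M)|=8LW$. So equality holds in all three cases.

Conversely, assume that $M$ is tight. By Theorem~\ref{cube} and
Proposition~\ref{sp-tight}, $M$ is a refinement of a tight copy $M_0$ of
$AG(3,2)$, $U_{2,3}$ or $U_{1,2}$. By induction on the number of splits, each
element $x$ of $M_0$ has been replaced by a balanced network of length $cl(x)/2$
and width $c^*w(x)/2$. The first two possibilities for $M_0$ give (iii) and (ii).

In the third, we have two networks of length $c/2$ and total width $c^*$. Break
each of them into its factors under parallel connection. This presents $M$ as a
substitution in $U_{1,t}$, where each network is $U_{1,2}$ or a series
connection. A series connection of width $W$ has a cocircuit of size $2W$ that
avoids the root. Hence every network has width at most $c^*/2$, and (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) is Corollary~\ref{part-i}. For (ii), let $n=|E(M)|$, and assume that
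$M\not\cong AG(3,2)$. Every series-parallel matroid has a series or parallel
pair, so Theorem~\ref{cube} shows that $2n\leq cc^*-1$. This gives the result if
$cc^*\leq166$. Thus we may assume that $cc^*\geq167$ and, by duality, that
$c\leq c^*$.

If $c\geq5$, then $5(c+c^*)\leq cc^*+25$. By (i), $n\leq0.496\,cc^*+0.16$, and the
result follows. If $c=3$, then, by (\ref{half}), every ear of a triangle has one
element. So $M\cong U_{2,n}$, and $n\leq\frac49cc^*$.

Finally, let $c=4$, and let $C$ be a largest circuit. Every ear has at most two
elements. By Lemma~\ref{swap}, each bridge is either a loop of $M/C$, or has rank
one in $M/C$ and at least three elements. There are $r(M)-3$ bridges of the
second kind. By Lemma~\ref{rooted}, if such a bridge $B$ separates $i$ and $j$,
then $B_{ij}$ has a cut with at least two elements. Apply Lemma~\ref{spanning} to
a skeleton, giving $x_B$ length two and width two for these bridges. Give the
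elements of $C$ length one and width one, and give the remaining elements length
one and width zero. We get $4+4(r(M)-3)\leq2c^*$, so $r(M)\leq2+c^*/2$. The dual
of Theorem~\ref{one-sided} now gives
\[
14n\leq26c^*+3r(M)-3\leq\tfrac{55}2c^*+3.
\]
Hence $n\leq\frac{55}{112}cc^*+\frac3{14}<0.497\,cc^*$.
\end{proof}

\section{Discussion}

We do not believe that the constants in Theorem~\ref{main} are best possible. The
matroid $U_{2,4}$ shows that $0.497$ cannot be replaced by anything less than
$\frac49$.

For large examples, take any matroid $M_0$ from Theorem~\ref{extremal} and
$2$-sum a copy of $AG(3,2)$ onto each element. The result is simple, cosimple and
connected. The number of elements is multiplied by seven, while $c$ and $c^*$ are
each multiplied by three. Hence $\frac{12}{25}$ cannot be replaced by anything
less than $\frac7{18}$. We expect that these examples are asymptotically
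extremal.

\begin{conjecture}
If $M$ is simple, cosimple and connected, then
$|E(M)|\leq(\frac7{18}+o(1))cc^*$ as $|E(M)|\to\infty$.
\end{conjecture}

These examples have many $2$-separations, and our proof makes no use of
connectivity beyond the absence of series and parallel pairs. It seems likely
that the constant keeps falling as the connectivity rises. For large $n$, the
matroid $U_{k-1,n}$ is $k$-connected and has $cc^*=k(n-k+2)$, so the following
would be best possible.

\begin{conjecture}
Let $k\geq3$ be fixed. If $M$ is $k$-connected, then
$|E(M)|\leq(\frac1k+o(1))cc^*$ as $|E(M)|\to\infty$.
\end{conjecture}

We have not been able to prove even that the optimal constant tends to zero as
$k$ grows.

\end{document}
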